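\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0},linktoc=all]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\norm}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\prsc}[2]{\left\langle #1\,, #2 \right\rangle}
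\renewcommand{\L}{\mathcal{L}}
\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Kl}{Kl}

\title{Gaussian moments for the new eigenfunctions of point scatterers on rectangular flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the value distribution of the new eigenfunctions of a point scatterer on a rectangular flat torus. Letendre--Ueberschär showed that, in a random model for their moments, the limit is Gaussian exactly when the modeled multiplicities diverge. We prove this dichotomy for the eigenfunctions themselves: the moments become Gaussian along a subsequence of density one if and only if the square of the aspect ratio is rational. In the rational case, we obtain the optimal exponent in the rate of convergence, uniformly in the coupling, and the local convergence to Berry's random wave. In the irrational case, we need no Diophantine condition.
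\end{abstract}

\begin{description}
\item[Keywords:] Berry's Conjecture, Lattice points in annuli, Point scatterer, Quantum chaos.
\item[Mathematics Subject Classification 2020:] 11N37, 11P21, 35P20, 81Q50.
\end{description}

\tableofcontents


\section{Introduction}

\subsection{Background}

According to Berry~\cite{Ber}, a high-energy eigenfunction of a chaotic system should look like a Gaussian superposition of plane waves. In particular, its value at a uniformly chosen point should be almost Gaussian, and its normalized moments should approach the Gaussian ones. A stronger, local form of the conjecture asks for the convergence of the eigenfunction, rescaled around the random point, toward an isotropic Gaussian field (see~\cite{ABL,Ing}).

A point scatterer is the Laplacian perturbed by a Dirac potential. On a flat torus its eigenfunctions are explicit, which makes it a natural test case. \v{S}eba~\cite{Seb} conjectured, on numerical grounds, that their value distribution is asymptotically Gaussian. Keating, Marklof and Winn~\cite{KMW} predicted that this fails on irrational tori, and Kurlberg and Ueberschär~\cite{KU19} proved that it does fail when the aspect ratio is Diophantine. On the square torus, the same two authors established quantum ergodicity~\cite{KU14}, but the question of the moments was left open.

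The $p$-th moment is a weighted count of the $p$-tuples of lattice points with sum zero. For Laplace eigenfunctions on the square torus, these points lie on a single circle. For almost every circle, Bombieri and Bourgain~\cite[Thm.~17]{BB} (see also~\cite{Bou}) showed that the count is dominated by the tuples made of pairs of opposite points. For all circles, Xie and Zhang~\cite{XZ} recently obtained the sharp order of the sixth moment and uniform $L^p$ bounds for $p<6$. These works use the fact that the points have the same norm. An eigenfunction of a point scatterer mixes many circles, whose squared radii have unrelated factorizations.

Letendre and Ueberschär~\cite{LU} point out this obstacle, and they bypass it by randomizing the expression of the moments. In their model, the wave vectors have random directions, the Laplace spectrum is a Poisson process, and the multiplicities are given by a slowly varying function~$m$. Their main result~\cite[Thm.~1.22]{LU} identifies the limit laws of the randomized moments. The Gaussian values arise if and only if $m \to +\infty$.

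The aim of this paper is to prove this last statement without any randomization, on every rectangular torus. The multiplicities diverge along almost all eigenvalues when the squared aspect ratio is rational, and they are at most $4$ otherwise. We show that \v{S}eba's Conjecture holds along a subsequence of density one in the first case, and that it fails in the second.

\subsection{Setting and main results}

Let $\alpha>0$, let $\T_\alpha = \R^2/(\alpha\Z\oplus\alpha^{-1}\Z)$ and let $\L^* = \alpha^{-1}\Z\oplus\alpha\Z$. For $\xi\in\L^*$, we write $e_\xi = e^{2i\pi\prsc{\xi}{\cdot}}$ and $E(\xi)=4\pi^2\Norm{\xi}^2$. The distinct values of $E$ are the Laplace eigenvalues $0=\lambda_0<\lambda_1<\cdots$. We set $\Lambda_k = E^{-1}(\lambda_k)$ and $r_k=\card\Lambda_k$. For $k \geq 1$, the $k$-th \emph{gap} is the interval $\I_k=(\lambda_{k-1},\lambda_k)$, and $g_k$ is its length.

A point scatterer at the origin has one new eigenvalue $\tau$ in each gap, with eigenfunction $\sum_{\xi} (E(\xi)-\tau)^{-1}e_\xi$ (see~\cite{RU}). The position of $\tau$ in the gap depends on the coupling. Our results are uniform in $\tau \in \I_k$, so they cover the weak and the strong coupling regimes alike. Following~\cite{LU}, we center and normalize the eigenfunction.

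\begin{dfn}
Let $k\geq 1$ and $\tau\in\I_k$. We set:
\begin{equation*}
\sigma_\tau^2=\sum_{j\geq 1}\frac{r_j}{(\lambda_j-\tau)^2},\qquad c_\tau(\xi)=\frac{1}{\sigma_\tau(E(\xi)-\tau)},\qquad F_\tau=\sum_{\xi\in\L^*\setminus\{0\}}c_\tau(\xi)e_\xi .
\end{equation*}
The function $F_\tau$ is real-valued, and belongs to $L^p$ for all $p<+\infty$ by the Hausdorff--Young Inequality. Its $p$-th \emph{moment} is $M_p(\tau)=\int_{\T_\alpha}F_\tau^p$. The $p$-th moment of the standard Gaussian law is denoted by $\mu_p$.
\end{dfn}

Below, the density (resp.~lower or upper density) of a set of indices $k$ is its natural density (resp.~lower or upper density) in $\N^*=\N \setminus\{0\}$, and $x$ is a uniform random point of $\T_\alpha$.

\begin{thm}
\label{thm main}
Let $\alpha>0$, and let $\tau_k\in\I_k$ for all $k\geq 1$. The following are equivalent.
\begin{enumerate}
\item \label{main 1} The number $\alpha^4$ is rational.
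\item \label{main 2} Along some set of indices of density one, $M_p(\tau_k)\to\mu_p$ for all $p\in\N^*$.
\item \label{main 3} Along some set of indices of positive lower density, $M_4(\tau_k)\to 3$.
\item \label{main 4} Along some set of indices of positive lower density, $F_{\tau_k}(x)$ converges in distribution toward a standard Gaussian.
\end{enumerate}
\end{thm}

We deduce Thm.~\ref{thm main} from two more precise results. The first one involves the following notions.

\begin{dfn}
\label{def relation}
A tuple $(\xi_1,\dots,\xi_s)$ of non-zero vectors is a \emph{minimal relation} if its sum vanishes and none of its non-empty proper subsums does. It is \emph{paired} if $\{1,\dots,s\}$ can be split into pairs $\{i,j\}$ with $\xi_i=-\xi_j$. We denote by $M_p^{\mathrm{pair}}(\tau)$ the sum of $\prod_i c_\tau(\xi_i)$ over the paired $p$-tuples of~$\L^*\setminus\{0\}$.
\end{dfn}

In the model of~\cite{LU}, almost surely only paired tuples have sum zero. Accordingly, $\sigma_\tau^pM^{\mathrm{pair}}_p(\tau)$ is the expression given by~\cite[Prop.~1.13]{LU} for the $p$-th moment, evaluated at the true spectrum and with $m_k=r_k/4$.

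\begin{dfn}
We set $\gamma=\frac{\ln 2}{2}$. We call $\alpha$ \emph{hexagonal} if $\alpha^2\in\sqrt{3}\,\Q$. We set $\gamma_p=\frac{\gamma}{2}$ if $\alpha$ is hexagonal and $p$ is odd, and $\gamma_p=\gamma$ in all other cases.
\end{dfn}

\begin{thm}[Rational tori]
\label{thm rational}
Assume that $\alpha^4\in\Q$. There is a set $\mathcal{G}\subset\N^*$ of density one such that the following holds as $k\to+\infty$ in $\mathcal{G}$, uniformly in $\tau\in\I_k$.
\begin{enumerate}
\item \label{rat 1} For all $p\in\N^*$ and $\epsilon>0$, we have $M_p(\tau)=\mu_p+O\big((\ln\lambda_k)^{-\gamma_p+\epsilon}\big)$.
\item \label{rat 2} If $\alpha$ is not hexagonal then $M_p(\tau)=M_p^{\mathrm{pair}}(\tau)+O\big((\ln\lambda_k)^{-\frac{3\gamma}{2}+\epsilon}\big)$ for all $p\in\N^*$ and $\epsilon>0$.
\item \label{rat 3} For all $y_1,\dots,y_n\in\R^2$, the vector $\big(F_\tau(x+y_i/\sqrt{\tau})\big)_{1\leq i\leq n}$ converges, in distribution and with all its moments, toward the centered Gaussian vector with covariances $J_0(\Norm{y_i-y_j})$, where $J_0$ is the Bessel function.
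\end{enumerate}
\end{thm}

Point~\ref{rat 3} is the local form of Berry's Conjecture, in the sense of finite-dimensional marginals. The exponent $\gamma$ in Point~\ref{rat 1} cannot be increased, and the hexagonal exception is necessary (see Rem.~\ref{rem sharp}). Point~\ref{rat 2} says that the formula of Letendre and Ueberschär remains correct beyond the Gaussian term.

\begin{thm}[Irrational tori]
\label{thm irrational}
Assume that $\alpha^4\notin\Q$ and let $\epsilon>0$. There exist positive constants $c_0$ and $(C_p)_{p\geq 2}$, and a set $\mathcal{B}\subset\N^*$ of upper density at least $1-\epsilon$, such that for all $k\in\mathcal{B}$ and $\tau\in\I_k$ we have $M_4(\tau)\leq 3-c_0$, and $\Norm{F_\tau}_p\leq C_p$ for all $p\geq 2$.
\end{thm}

\subsection{Discussion of the proofs}

The proof of Thm.~\ref{thm rational} has three steps.

\paragraph{Step 1: reduction to a thin annulus.} For most gaps, $F_\tau$ is close in $L^p$ to its part with frequencies in $\norm{E(\xi)-\tau}\leq(\ln\tau)^{O(1)}$. A truncation of this kind appears in~\cite{KU19} for $p=4$. We derive ours from the Hardy--Littlewood Maximal Inequality, which spares us any information on the correlations of the spectrum.

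\paragraph{Step 2: relations between nearby circles.} This is the main new ingredient (Prop.~\ref{prop relations}). We view lattice points as integers $z_i$ of an imaginary quadratic field, and write $z_i=\beta_ix_i$, where $x_i$ comes from the primes of intermediate size. We know nothing about the $\beta_i$, except that they take few values. On the other hand, the intermediate primes typically satisfy no polynomial relation of small complexity. This forces the equation $\sum\beta_ix_i=0$ to have boundedly many non-degenerate solutions up to scaling, \emph{whatever the coefficients $\beta_i$ are}. Two ideas here are borrowed. That a relation essentially determines one prime in terms of the others is the idea used for a single circle in~\cite{BB,Bou}. Eliminating unknown coefficients by a determinant is a device from the theory of unit equations, see Evertse--Győry--Stewart--Tijdeman~\cite{EGST} and Evertse~\cite{Eve}.

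\paragraph{Step 3: computation of the moments.} By Step~2, the paired tuples dominate. Their contribution is almost Gaussian, because the circle closest to $\tau$ typically carries $(\ln\tau)^{\gamma+o(1)}$ points. The isotropy of the local limit comes from the inequality $\gamma>\frac14$, exactly as in the proof of quantum ergodicity on the square torus in~\cite{KU14}.

\medskip

For Diophantine $\alpha^4$, the bound on $M_4$ in Thm.~\ref{thm irrational} is due to Kurlberg and Ueberschär~\cite{KU19}, who obtain it on a set of density $1-\epsilon$. We follow their strategy. The new case is that of Liouville numbers, where the spectrum clusters at some scales and the pair correlation theorem of Eskin, Margulis and Mozes~\cite{EMM} does not apply. We use Kloosterman sums to find other scales at which it does not cluster. This is why we only control an upper density.

We stress that we do not determine the limit law of the moments on irrational tori. Whether it is one of the laws found in~\cite{LU} remains open.

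\subsection{Organization of the paper}

Sect.~\ref{sec annulus} contains Step~1 and is valid for every $\alpha$. Sect.~\ref{sec relations} contains Step~2. We prove Thm.~\ref{thm rational} in Sect.~\ref{sec rational}, then Thm.~\ref{thm irrational} and Thm.~\ref{thm main} in Sect.~\ref{sec irrational}. The results that we quote from number theory are stated in App.~\ref{sec reminder}, and a counting lemma is proved in App.~\ref{sec technical}.

Throughout, $X$ is a large parameter, $N(X)=\card\{k\geq 1\mid\lambda_k\leq X\}$, the letter $\ell$ stands for a prime number and $d$ is the divisor function. The constants implied by $O$ and $\ll$ may depend on $\alpha$ and on fixed parameters such as $p$ and $\epsilon$, but never on $X$, $k$ or $\tau$.


\section{Reduction to a thin annulus}
\label{sec annulus}

In this section, $\alpha>0$ is arbitrary. We approximate $F_\tau$ by a trigonometric polynomial in Sect.~\ref{subsec regular}, and we expand the moments of such a polynomial in Sect.~\ref{subsec expansion}.

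\subsection{Regular gaps}
\label{subsec regular}

Let $k\geq 2$ and $\tau\in\I_k$. We set:
\begin{equation*}
\delta_\tau=\min_j\norm{\lambda_j-\tau}\leq\frac{g_k}{2},\qquad t_j=\frac{\norm{\lambda_j-\tau}}{\delta_\tau}\geq 1,\qquad\kappa_\tau=\frac{1}{\delta_\tau\sigma_\tau}.
\end{equation*}
Then $\norm{c_\tau(\xi)}=\kappa_\tau/t_j$ for $\xi\in\Lambda_j$. Hence $\kappa_\tau$ is the largest modulus of a coefficient of $F_\tau$, and
\begin{equation}
\label{eq kappa}
\kappa_\tau^2\sum_{j\geq 1}\frac{r_j}{t_j^2}=1,\qquad\text{so that}\qquad\kappa_\tau\leq\min(r_{k-1},r_k)^{-\frac12}.
\end{equation}

\begin{dfn}
A \emph{multiplier} is a map $\chi:\L^*\to\C$ such that $\norm{\chi}\leq 1$ and $\chi(-\xi)=\bar{\chi(\xi)}$. For $L\geq 1$, we set $\A_\tau(L)=\{\xi\in\L^*\setminus\{0\}\mid\norm{E(\xi)-\tau}\leq L\delta_\tau\}$ and
\begin{equation*}
F^\chi_\tau=\sum_{\xi\neq 0}\chi(\xi)c_\tau(\xi)e_\xi,\qquad F^\chi_{\tau,L}=\sum_{\xi\in\A_\tau(L)}\chi(\xi)c_\tau(\xi)e_\xi .
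\end{equation*}
\end{dfn}

\begin{dfn}
Let $w=(w_j)_{j\geq 0}$ be non-negative and let $B\geq 1$. An index $k \geq 2$ with $\lambda_k\leq X$ is \emph{$(w,B)$-regular} if $\sum_{t_j\leq t}w_j\leq Bt$ for all $\tau\in\I_k$ and all $t\in[1,X/\delta_\tau]$.
\end{dfn}

\begin{lem}
\label{lem maximal}
Let $0<G\leq G'$ and $W=\sum_{\lambda_j\leq 2X}w_j$. Among the indices $k \geq 2$ such that $\lambda_k\leq X$ and $G\leq g_k\leq G'$, at most $9\frac{G'W}{GB}$ are not $(w,B)$-regular.
\end{lem}

\begin{proof}
Let $\nu$ be the measure giving mass $w_j$ to each $\lambda_j\leq 2X$, let $\nu^*(y)=\sup_{u>0}\frac{1}{2u}\nu([y-u,y+u])$ and let $h=\frac{B}{3G'}$. By the Hardy--Littlewood Inequality, the set $\{\nu^*>h\}$ has Lebesgue measure at most $3W/h$. It therefore contains at most $\frac{3W}{hG}=9\frac{G'W}{GB}$ of the gaps under consideration. Any other such gap $\I_k$ contains a point $y$ with $\nu^*(y)\leq h$. For $\tau\in\I_k$ and $1\leq t\leq X/\delta_\tau$, the $\lambda_j$ with $t_j\leq t$ are less than $2X$ and lie within $t\delta_\tau+g_k$ of $y$. Thus $\sum_{t_j\leq t}w_j\leq 2h(t\delta_\tau+g_k)\leq 3hG't=Bt$.
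\end{proof}

\begin{lem}
\label{lem truncation}
Let $\tau\in\I_k$ and $L\geq 1$. The following holds, with constants independent of $w$, $B$, $L$ and $\chi$.
\begin{enumerate}
\item \label{trunc 1} If $k$ is $(w,B)$-regular and $L\delta_\tau\leq X$, then $\sum_{t_j\leq L}w_j/t_j\ll B\ln(2L)$ and $\sum_{t_j\leq L}w_j/t_j^2\ll B$.
\item \label{trunc 2} If $k$ is $(r,B)$-regular and $g_k\leq B$, then $\kappa_\tau^2\gg B^{-1}$. Moreover, for all $p\geq 2$ and every multiplier $\chi$, we have $\Norm{F_\tau}_p\ll B$ and $\lVert F^\chi_\tau-F^\chi_{\tau,L}\rVert_p\ll BL^{-\frac1p}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first point follows by partial summation. Let us prove the second. If $t>X/\delta_\tau$ and $t_j\leq t$, then $\lambda_j\leq 2t\delta_\tau$. Counting lattice points in a disc, we get $\sum_{t_j\leq t}r_j\ll t\delta_\tau\leq Bt$. So this bound holds for all $t\geq 1$, and partial summation gives $\sum_{t_j\geq L}r_jt_j^{-s}\ll BL^{1-s}$ for each $s>1$. With $s=2$ and $L=1$, Eq.~\eqref{eq kappa} yields $\kappa_\tau^2\gg B^{-1}$. With $\frac1s+\frac1p=1$, the Hausdorff--Young Inequality and $\kappa_\tau\leq 1$ yield:
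\begin{equation*}
\lVert F^\chi_\tau-F^\chi_{\tau,L}\rVert_p\leq\kappa_\tau\Big(\sum_{t_j\geq L}r_jt_j^{-s}\Big)^{\frac1s}\ll BL^{-\frac1p}.
\end{equation*}
The same computation with $L=1$ bounds $\Norm{F_\tau}_p$.
\end{proof}

\subsection{Moments of trigonometric polynomials}
\label{subsec expansion}

Let $\A=-\A$ be a finite subset of $\L^*\setminus\{0\}$ and let $f=\sum_{\xi\in\A}c(\xi)e_\xi$ be real-valued. We assume that $V=\sum\norm{c(\xi)}^2\leq 1$ and that $\norm{c}\leq\kappa$. We denote by $\Pi_p$ the sum of $\prod_ic(\xi_i)$ over the paired tuples in $\A^p$, and by $Z_s$ the sum of $\prod_i\norm{c(\xi_i)}$ over the minimal relations in $\A^s$.

\begin{lem}
\label{lem expansion}
We have $\Pi_p=\mu_pV^{\frac p2}+O(\kappa^2)$ and $\Pi_4=3V^2-3\sum\norm{c(\xi)}^4$. Besides,
\begin{equation*}
\norm{\int_{\T_\alpha}f^p-\Pi_p}\ll\sum Z_{s_1}\cdots Z_{s_n},
\end{equation*}
where the sum runs over $n\geq 1$ and $s_1,\dots,s_n\geq 3$ such that $p-s_1-\dots-s_n\in 2\N$. The constants only depend on $p$.
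\end{lem}

\begin{proof}
For odd $p$ we have $\Pi_p=\mu_p=0$. For even $p$, there are $\mu_p$ ways to split $\{1,\dots,p\}$ into pairs, and the tuples compatible with a given splitting contribute $V^{\frac p2}$. A tuple is compatible with two splittings only if four of its entries lie in the same set $\{\xi,-\xi\}$. Such paired tuples contribute $O(\sum\norm{c(\xi)}^4)=O(\kappa^2)$. For $p=4$, the tuples compatible with two given splittings contribute $\sum\norm{c(\xi)}^4$, and no tuple is compatible with all three. This proves the claims on $\Pi_p$.

The integral of $f^p$ is the sum of $\prod_ic(\xi_i)$ over the tuples with sum zero. Such a tuple splits into minimal relations of length at least $2$. If it is not paired, one of them has length at least $3$. We conclude by summing over the partitions of $\{1,\dots,p\}$, since $Z_2=V\leq 1$.
\end{proof}


\section{Relations between lattice points on nearby circles}
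\label{sec relations}

Let $K\subset\C$ be an imaginary quadratic field, with ring of integers $\OK$ and class number $h_K$, and let $s\geq 3$. The goal of this section is the following result. By a \emph{line}, we mean a complex line through the origin of $\C^s$.

\begin{prop}
\label{prop relations}
Let $A\geq 1$, $\epsilon>0$ and $H=(\ln X)^A$. All but $O(X/H)$ of the positive integers $n\leq X$ have the following property. For any integers $m_1,\dots,m_s\in[n-H,n+H]$, the minimal relations $(z_1,\dots,z_s)\in\OK^s$ with $\norm{z_i}^2=m_i$ for all $i$ lie on at most $(\ln X)^\epsilon$ lines. If the $m_i$ are not all equal, there are at most $(\ln X)^\epsilon$ such relations.
\end{prop}

\subsection{Free sets of primes}

For each prime $\ell$ that splits in $K$, we fix a prime ideal $\p_\ell$ above $\ell$, a generator $\varpi_\ell$ of $\p_\ell^{h_K}$, and $\zeta_\ell\in\C$ such that $\zeta_\ell^{h_K}=\bar{\varpi}_\ell/\varpi_\ell$. Since $\zeta_\ell^{h_K}$ generates $(\bar{\p}_\ell\p_\ell^{-1})^{h_K}$, the map $\ell\mapsto\zeta_\ell$ is injective. For a finite set $S$ of split primes, we write $\zeta_S=\prod_{\ell\in S}\zeta_\ell$.

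\begin{dfn}
A polynomial with integer coefficients is \emph{small} if its degree in each variable is at most $s$ and the absolute values of its coefficients add up to at most $s!$. A finite set $P$ of split primes is \emph{free} if no non-zero small polynomial in the variables $(T_\ell)_{\ell\in P}$ vanishes at $\zeta=(\zeta_\ell)_{\ell\in P}$.
\end{dfn}

\begin{lem}
\label{lem free}
Let $P$ be free and let $\beta_1,\dots,\beta_s\in\C^*$. The vectors $x\in\{\zeta_S\mid S\subset P\}^s$ such that $(\beta_1x_1,\dots,\beta_sx_s)$ is a minimal relation lie on at most $s^{2s^3}$ lines.
\end{lem}

\begin{proof}
Let us call these vectors solutions, and assume that there is one. For each solution $x$, we choose a vector $\mathbf{x}$ of square-free monomials in $(T_\ell)_{\ell\in P}$ such that $\mathbf{x}(\zeta)=x$. The solutions span a subspace $W$ of the hyperplane $\sum\beta_ix_i=0$. Let $x^{(1)},\dots,x^{(e)}$ be solutions forming a basis of~$W$, so that $e\leq s-1$. Let $\mathcal{U}$ be the set of the monomials $\mathbf{x}^{(1)}_{i_1}\cdots\mathbf{x}^{(e)}_{i_e}$, where $1\leq i_1,\dots,i_e\leq s$. We have $\card\mathcal{U}\leq s^s$.

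Let $x$ be any solution. We define a graph on $\{1,\dots,s\}$ by joining $i$ and $j$ if $U\mathbf{x}_i=U'\mathbf{x}_j$ for some $U,U'\in\mathcal{U}$. We claim that this graph is connected. Let $C$ be one of its components, and let $\mathbf{x}_C$ be the vector obtained from $\mathbf{x}$ by replacing the entries outside $C$ with $0$.

Consider a minor of size $e+1$ of the matrix with rows $\mathbf{x}^{(1)},\dots,\mathbf{x}^{(e)},\mathbf{x}$. It is a small polynomial, and it vanishes at $\zeta$ because $x\in W$. As $P$ is free, it is the zero polynomial. Its expansion consists of terms $\pm U\mathbf{x}_i$ with $U\in\mathcal{U}$. By definition of the graph, a term with $i\in C$ and a term with $i\notin C$ never involve the same monomial. Hence the terms with $i\in C$ add up to zero. In other words, the minor still vanishes when the last row is replaced with $\mathbf{x}_C$. This holds for all the minors of size $e+1$, and $x^{(1)},\dots,x^{(e)}$ are independent, so $\mathbf{x}_C(\zeta)\in W$. Thus $\sum_{i\in C}\beta_ix_i=0$, and $C=\{1,\dots,s\}$ by minimality. This proves the claim.

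It follows that each ratio $x_i/x_1$ is a product of $s-1$ quotients $U(\zeta)/U'(\zeta)$ with $U,U'\in\mathcal{U}$, some of which may equal $1$. This leaves at most $(\card\mathcal{U})^{2(s-1)^2}\leq s^{2s^3}$ possible lines.
\end{proof}

\subsection{Typical windows}

Let $A$, $\epsilon$ and $H$ be as in Prop.~\ref{prop relations}. We set:
\begin{equation*}
D=\left\lceil\frac{2A+1}{\epsilon}\right\rceil,\qquad\eta=2^{-D-1},\qquad y=\exp\big((\ln X)^\eta\big),\qquad Y=\exp\big((\ln X)^{1-\eta}\big).
\end{equation*}
Note that $y$ grows faster than any power of $\ln X$. For $m\geq 1$, let $P(m)$ be the set of split primes in $(y,Y]$ that divide $m$, and let $m^\flat$ be the largest divisor of $m$ having no prime factor in $(y,Y]$.

\begin{lem}
\label{lem typical}
For all but $O(X/H)$ integers $n\in(H,X]$, the following holds for all integers $m,m_1,\dots,m_s\in[n-H,n+H]$.
\begin{enumerate}
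\item \label{typ 1} No square of a prime $\ell>y$ divides $m$.
\item \label{typ 2} We have $d(m)\leq(\ln X)^{2A+1}$ and $d(m^\flat)\leq(\ln X)^\epsilon$.
\item \label{typ 3} The set $P(m_1)\cup\dots\cup P(m_s)$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
For the first two points, it is enough to check that they fail for $O(X/H^2)$ integers $m\leq 2X$. Point~\ref{typ 1} fails for at most $\sum_{\ell>y}2X/\ell^2\ll X/y$ of them. Next, $\sum_{m\leq 2X}d(m)\ll X\ln X$. The sum of $1/\ell$ over the primes $\ell\leq 2X$ outside $(y,Y]$ is $2\eta\ln\ln X+O(1)$, so Thm.~\ref{thm Shiu} gives:
\begin{equation*}
\sum_{m\leq 2X}d(m^\flat)^D\ll X\exp\big(2^D\cdot 2\eta\ln\ln X\big)=X\ln X.
\end{equation*}
Since $\epsilon D\geq 2A+1$, Markov's Inequality settles Point~\ref{typ 2}.

For Point~\ref{typ 3}, we fix the shifts $h_i=m_i-n$, for which there are $(\ln X)^{O(1)}$ choices. Suppose that $n$ satisfies Point~\ref{typ 2} and that $P=\bigcup_iP(n+h_i)$ is not free. We have $\card P\leq J$, where $J=s(2A+1)\frac{\ln\ln X}{\ln 2}$. The empty set is free. Hence $P$ contains a free set $P'$ and a prime $\ell$ such that $P'\cup\{\ell\}$ is not free.

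Let us fix a free set $P'$ with at most $J$ elements, and count the primes $\ell$ such that $P'\cup\{\ell\}$ is not free. For such an $\ell$, there is a non-zero small polynomial $R=\sum_{e=0}^sR_eT^e$, whose coefficients $R_e$ are polynomials in $(T_{\ell'})_{\ell'\in P'}$, that vanishes at $T_{\ell'}=\zeta_{\ell'}$ and $T=\zeta_\ell$. The $R_e$ are small and not all zero, so they do not all vanish at $(\zeta_{\ell'})_{\ell'\in P'}$. Therefore $R$ accounts for at most $s$ values of $\zeta_\ell$, that is at most $s$ primes $\ell$. The number of possible $R$ is at most $(2(s+1)^{J+1}+1)^{s!}=(\ln X)^{O(1)}$. So there are $(\ln X)^{O(1)}$ such primes $\ell$, uniformly in $P'$.

Finally, let $P''$ be a set of at most $J$ primes of $(y,Y]$. Their product is at most $Y^J\leq X$, for $X$ large. By the Chinese Remainder Theorem, at most $2X\prod_{\ell\in P''}\frac{s}{\ell}$ integers $n\leq X$ are such that each $\ell\in P''$ divides some $n+h_i$. We apply this to $P''=P'\cup\{\ell\}$ and sum over $P'$, $\ell$ and the shifts. The number of $n$ that satisfy Point~\ref{typ 2} but not Point~\ref{typ 3} is at most
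\begin{equation*}
(\ln X)^{O(1)}\,\frac{X}{y}\prod_{\ell'\leq Y}\Big(1+\frac{s}{\ell'}\Big)\leq\frac{X(\ln X)^{O(1)}}{y}\ll\frac XH.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Prop.~\ref{prop relations}}

Since $\epsilon$ is arbitrary, it is enough to obtain bounds of the form $O((\ln X)^{(s+1)\epsilon})$. Let $n$ be as in Lem.~\ref{lem typical}, with $X$ large enough that no prime above $y$ ramifies in $K$.

Let $m\in[n-H,n+H]$ and let $z\in\OK$ be such that $\norm{z}^2=m$. A prime of $(y,Y]$ that divides $m$ does so exactly once, hence it is split. Thus, for some $S\subset P(m)$ and some ideal $\mathfrak{b}$ of norm $m^\flat$,
\begin{equation*}
(z)=\mathfrak{b}\prod_{\ell\in P(m)\setminus S}\p_\ell\prod_{\ell\in S}\bar{\p}_\ell .
\end{equation*}
Then $(z/\zeta_S)^{h_K}$ belongs to $K$ and generates the ideal $\big(\mathfrak{b}\prod_{\ell\in P(m)}\p_\ell\big)^{h_K}$, which does not depend on $S$. There are at most $d(m^\flat)$ ideals of norm $m^\flat$, and $\OK$ has at most $6$ units. So $z=\beta\zeta_S$, where $\beta$ belongs to a set $\mathcal{C}(m)\subset\C^*$ that does not depend on $z$ and has at most $6h_K(\ln X)^\epsilon$ elements.

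We apply Lem.~\ref{lem free} to the free set $\bigcup_iP(m_i)$ and to each $(\beta_1,\dots,\beta_s)\in\prod_i\mathcal{C}(m_i)$. The map $x\mapsto(\beta_ix_i)_{i}$ sends lines to lines. Hence the minimal relations with $\norm{z_i}^2=m_i$ lie on $O((\ln X)^{s\epsilon})$ lines.

Assume now that $\Delta=\norm{m_i-m_j}\neq 0$ for some $i$ and $j$. Let $z$ and $\varrho z$ be two of these relations on the same line. Then $\varrho\in K$ and $\norm{\varrho}=1$, so $(\varrho)=\mathfrak{a}'\mathfrak{a}^{-1}$, where $\mathfrak{a}$ and $\mathfrak{a}'$ are coprime integral ideals of the same norm. As $\varrho z_i$ and $\varrho z_j$ are integers, $\mathfrak{a}$ divides $z_i$ and $z_j$, and its norm divides $\Delta$. Therefore a line contains at most $6d(\Delta)^3$ relations. Since $\Delta\leq 2H$, this is $O((\ln X)^\epsilon)$ by the divisor bound.\qed


\section{Moments on rational tori}
\label{sec rational}

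In this section we prove Thm.~\ref{thm rational}. We write $\alpha^4=v/u$, with $u$ and $v$ coprime positive integers, and we set $K=\Q(i\sqrt{uv})$. Note that $K=\Q(i\sqrt3)$ if and only if $\alpha$ is hexagonal. The similarity $\xi\mapsto z(\xi)=u\alpha(\xi_1+i\xi_2)$ identifies $\L^*$ with the lattice $\Gamma=u\Z\oplus i\sqrt{uv}\,\Z\subset\OK$, and $E(\xi)=\lambda_*\norm{z(\xi)}^2$ for some constant $\lambda_*>0$. The integers $n_k=\lambda_k/\lambda_*$ are the values of $u(ua^2+vb^2)$ on $\Z^2$. By Thm.~\ref{thm Bernays}, we have $N(X)\sim CX/\sqrt{\ln X}$ for some $C>0$. We say that a property holds for \emph{almost all $k$} if it fails for $o(N(X))$ of the indices with $\lambda_k\leq X$.

\subsection{Arithmetic of the spectrum}

The next two lemmas are known for the square torus (see~\cite{KU14}).

\begin{lem}
\label{lem multiplicity}
Let $\epsilon>0$. For almost all $k$, we have $(\ln X)^{\gamma-\epsilon}\leq r_k\leq(\ln X)^{\gamma+\epsilon}$.
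\end{lem}

\begin{proof}
Fix $q\in\N^*$ such that $q\OK\subset\Gamma$. Let $\omega(n)$ be the number of split primes $\ell\nmid q$ that divide $n$ exactly once. We first show that $r_k\gg 2^{\omega(n_k)}$. Take $z\in\Gamma$ with $\norm{z}^2=n_k$. For each prime $\ell$ counted by $\omega(n_k)$, let $\mathfrak{q}_\ell$ be the unique prime above $\ell$ that divides $z$. Let $G$ be the ray class group of $K$ modulo $q$, and $g$ its order. We sort these primes $\ell$ according to the class of $\bar{\mathfrak{q}}_\ell\mathfrak{q}_\ell^{-1}$ in $G$.

Let $S$ be a set of these primes containing a multiple of $g$ primes from each class. Then $\prod_{\ell\in S}\bar{\mathfrak{q}}_\ell\mathfrak{q}_\ell^{-1}$ has a generator $\varrho$ which is multiplicatively congruent to $1$ modulo $q$. We have $\norm{\varrho}=1$, $\varrho z\in\OK$ and $\varrho z-z\in q\OK$. So $\varrho z$ is a point of $\Gamma$ of norm $n_k$, and different sets $S$ give different points. A set with $e$ elements has at least $2^{e-g}$ subsets whose cardinality is a multiple of~$g$: put $g-1$ elements aside, if possible, and use them to complete any subset of the others. Hence $r_k\geq 2^{\omega(n_k)-g^2}$.

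Let $\iota(n)\leq d(n)$ be the number of ideals of norm $n$, and let $t\in(0,1)$. Recall that the sum of $1/\ell$ over the split primes up to $X$ is $\frac12\ln\ln X+O(1)$. By Thm.~\ref{thm Shiu},
\begin{equation*}
\sum_{\substack{n\leq X/\lambda_*\\ \iota(n)>0}}t^{\omega(n)}\ll X(\ln X)^{\frac t2-1}\qquad\text{and}\qquad\sum_{n\leq X/\lambda_*}\iota(n)^t\ll X(\ln X)^{2^{t-1}-1}.
\end{equation*}
By the first bound, $\omega(n_k)\leq\frac t2\ln\ln X$ for $O(X(\ln X)^{\frac{t-t\ln t}{2}-1})$ indices. This is $o(N(X))$, because $t-t\ln t<1$. Taking $t$ close to $1$ gives the lower bound on $r_k$. Since $r_k\leq 6\iota(n_k)$, the second bound shows that $r_k>(\ln X)^{\gamma+\epsilon}$ for $O(N(X)(\ln X)^{\frac{2^t-1}{2}-t(\gamma+\epsilon)})$ indices. The last exponent is negative for small $t$.
\end{proof}

\begin{lem}
\label{lem Weyl sums}
For $m,j\geq 1$, let $\rho_m(j)=\sum_{\xi\in\Lambda_j}(z(\xi)/\norm{z(\xi)})^m$, and let $\rho_m(0)=0$. For fixed $m$, we have $\sum_{\lambda_j\leq 2X}\norm{\rho_m(j)}\ll N(X)(\ln X)^{\frac14}$.
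\end{lem}

\begin{proof}
Thm.~\ref{thm theta} gives $\sum_{\lambda_j\leq X}n_j^m\norm{\rho_m(j)}^2\ll X^{m+1}$. Summing over dyadic ranges, we obtain $\sum_{\lambda_j\leq 2X}\norm{\rho_m(j)}^2\ll X$. We conclude by the Cauchy--Schwarz Inequality.
\end{proof}

\begin{lem}
\label{lem almost all regular}
Let $\beta\geq 0$ and $\epsilon>0$, and assume that $\sum_{\lambda_j\leq 2X}w_j\ll N(X)(\ln X)^\beta$. Then almost all $k$ satisfy $g_k\leq\ln X$ and are $(w,(\ln X)^{\beta+\epsilon})$-regular.
\end{lem}

\begin{proof}
At most $X/\ln X=o(N(X))$ gaps are longer than $\ln X$. The lengths of the other gaps lie in $[\lambda_*,\ln X]$, which is covered by $O(\ln\ln X)$ intervals $[G,2G]$. We apply Lem.~\ref{lem maximal} to each of them.
\end{proof}

\subsection{Asymptotics of the moments}

\begin{prop}
\label{prop moments}
Let $p\geq 2$ and $\epsilon>0$. For almost all $k$, all $\tau\in\I_k$ and every multiplier $\chi$,
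\begin{equation*}
\int_{\T_\alpha}(F^\chi_\tau)^p=\mu_p\Norm{F^\chi_\tau}_2^p+O\big((\ln X)^{-\gamma_p+\epsilon}\big),
\end{equation*}
uniformly in $\chi$. If $\alpha$ is not hexagonal, we also have $M_p(\tau)=M^{\mathrm{pair}}_p(\tau)+O\big((\ln X)^{-\frac{3\gamma}{2}+\epsilon}\big)$.
\end{prop}

\begin{proof}
We may assume that $\epsilon$ is small, and it is enough to prove the estimates with $O(\epsilon)$ in place of $\epsilon$. By Lem.~\ref{lem multiplicity}, Lem.~\ref{lem almost all regular} and Prop.~\ref{prop relations}, almost all $k$ satisfy the following conditions.
\begin{itemize}
\item We have $g_k\leq\ln X$ and $\min(r_{k-1},r_k)\geq(\ln X)^{\gamma-\epsilon}$.
\item The index $k$ is $(r,\ln X)$-regular and $(\mathbf{1},(\ln X)^\epsilon)$-regular, where $\mathbf{1}$ is the constant sequence.
\item The integer $n_k$ has the property in Prop.~\ref{prop relations} for all $s\in\{3,\dots,p+1\}$, with $A=2p+2$ and with $X/\lambda_*$ in place of $X$.
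\end{itemize}
Let $\tau\in\I_k$, let $L=(\ln X)^{2p}$ and let $f=F^\chi_{\tau,L}$. By Eq.~\eqref{eq kappa} and Lem.~\ref{lem truncation}.\ref{trunc 2},
\begin{equation}
\label{eq tail}
\kappa_\tau\leq(\ln X)^{-\frac\gamma2+\epsilon}\qquad\text{and}\qquad\Norm{F^\chi_\tau-f}_2\leq\Norm{F^\chi_\tau-f}_p\ll(\ln X)^{-1}.
\end{equation}

Let us bound the quantities $Z_s$ attached to $f$ in Sect.~\ref{subsec expansion}, for $3\leq s\leq p+1$. If $t_j\leq L$ then $\norm{n_j-n_k}\ll(\ln X)^{2p+1}$, so Prop.~\ref{prop relations} applies to the circles that meet $\A_\tau(L)$. Thus $\Lambda_{j_1}\times\dots\times\Lambda_{j_s}$ contains $O((\ln X)^\epsilon)$ minimal relations if the $j_i$ are not all equal. If they all equal $j$, it contains $O(r_j(\ln X)^\epsilon)$ of them, since a point of a given line is determined by its first coordinate. Using Lem.~\ref{lem truncation}.\ref{trunc 1} and Eq.~\eqref{eq kappa}, we get:
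\begin{equation}
\label{eq Zs}
Z_s\ll(\ln X)^\epsilon\bigg(\Big(\sum_{t_j\leq L}\frac{\kappa_\tau}{t_j}\Big)^s+\sum_{j\geq 1}r_j\Big(\frac{\kappa_\tau}{t_j}\Big)^s\bigg)\ll(\ln X)^{O(\epsilon)}\big(\kappa_\tau^s+\kappa_\tau^{s-2}\big).
\end{equation}
The term $\kappa_\tau^{s-2}$ comes from the relations on a single circle. Four vectors of the same length with sum zero are the sides of a rhombus, hence are paired. So this term can be dropped for $s=4$. Three such vectors are the sides of an equilateral triangle, which forces $e^{2i\pi/3}\in K$. So it can be dropped for $s=3$, unless $\alpha$ is hexagonal.

Consequently, there is $\bar\kappa=(\ln X)^{-\frac\gamma2+O(\epsilon)}\in[\kappa_\tau,1]$ such that $Z_s\ll\bar\kappa^3$ for all $s\in\{3,\dots,p+1\}$, except that we only have $Z_3\ll\bar\kappa$ in the hexagonal case. By Lem.~\ref{lem expansion}, for all $q\leq p+1$,
\begin{equation}
\label{eq moments f}
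\int_{\T_\alpha}f^q-\Pi_q\ll
\begin{cases}
\bar\kappa^3&\text{if $\alpha$ is not hexagonal,}\\
\bar\kappa^2&\text{if $\alpha$ is hexagonal and $q$ is even,}\\
\bar\kappa&\text{if $\alpha$ is hexagonal and $q$ is odd,}
\end{cases}
\end{equation}
and $\Pi_q=\mu_q\Norm{f}_2^q+O(\bar\kappa^2)$. In the second case, we used that the term reduced to a single factor $Z_3$ is excluded by parity.

Taking for $q$ the even element of $\{p,p+1\}$, we see that $\Norm{f}_p\ll 1$. By Eq.~\eqref{eq tail} and Hölder's Inequality, replacing $f$ with $F^\chi_\tau$ then changes $\int f^p$ and $\Norm{f}_2^p$ by $O((\ln X)^{-1})$. The first claim follows from Eq.~\eqref{eq moments f} with $q=p$. For $\chi=1$, the difference $M^{\mathrm{pair}}_p(\tau)-\Pi_p$ comes from the paired tuples having a pair outside $\A_\tau(L)$, so it is $O(\Norm{F_\tau-f}_2^2)$. As $\frac{3\gamma}{2}<1$, the second claim follows too.
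\end{proof}

\subsection{Proof of Thm.~\ref{thm rational}}

We first study the directions of the frequencies. Let $m\geq 1$ and $\epsilon=\frac{1}{100}$. By Lem.~\ref{lem multiplicity}, \ref{lem Weyl sums} and~\ref{lem almost all regular}, almost all $k$ are $(r,\ln X)$-regular and $(\norm{\rho_m},(\ln X)^{\frac14+\epsilon})$-regular, and satisfy $\lambda_{k-1}\geq\sqrt X$, $g_k\leq\ln X$ and $\kappa_\tau^2\leq(\ln X)^{-\gamma+\epsilon}$ for all $\tau\in\I_k$. We apply Lem.~\ref{lem truncation} with $L=(\ln X)^4$. The sum of $c_\tau(\xi)^2$ outside $\A_\tau(L)$ is $O((\ln X)^{-2})$, and $E(\xi)/\tau=1+O(X^{-\frac13})$ on $\A_\tau(L)$. Hence:
\begin{align}
\sum_{\xi\neq 0}c_\tau(\xi)^2\min\Big(1,\norm{\tfrac{E(\xi)}{\tau}-1}\Big)&\ll(\ln X)^{-2},\label{eq radial}\\
\bigg\lvert\sum_{\xi\neq 0}c_\tau(\xi)^2\Big(\frac{z(\xi)}{\norm{z(\xi)}}\Big)^m\bigg\rvert\ll\kappa_\tau^2\sum_{t_j\leq L}\frac{\norm{\rho_m(j)}}{t_j^2}+(\ln X)^{-2}&\ll(\ln X)^{\frac14-\gamma+2\epsilon}.\label{eq angular}
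\end{align}
The last exponent is negative, because $\gamma>0.34$.

We now have countably many estimates: those of Prop.~\ref{prop moments} for $p\geq 2$ and small rational $\epsilon$, Eq.~\eqref{eq radial}, and Eq.~\eqref{eq angular} for $m\geq 1$. Their right-hand sides are negative powers of $\ln X$. So each of them holds, with $\ln\lambda_k$ in place of $\ln X$, for all $k$ outside a set of density zero. Given countably many sets of density zero, some set of density zero contains all but finitely many elements of each. Let $\mathcal{G}$ be the complement of such a set. Points~\ref{rat 1} and~\ref{rat 2} follow by taking $\chi=1$, the case $p=1$ being trivial.

Let us prove Point~\ref{rat 3}. Consider any sequence of values $\tau\in\I_k$, with $k\to+\infty$ in $\mathcal{G}$. Let $\nu_\tau$ be the probability measure on $\R^2$ giving mass $c_\tau(\xi)^2$ to $2\pi\xi/\sqrt\tau$, for each $\xi\neq 0$. By Eq.~\eqref{eq radial} and~\eqref{eq angular}, $\nu_\tau$ converges weakly toward the uniform measure on the unit circle. Let $\beta_1,\dots,\beta_n\in\R$ be such that $\sum\norm{\beta_j}\leq 1$. Then $\chi(\xi)=\sum_j\beta_je_\xi(y_j/\sqrt\tau)$ is a multiplier, and $F^\chi_\tau(x)=\sum_j\beta_jF_\tau(x+y_j/\sqrt\tau)$. Moreover,
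\begin{equation*}
\Norm{F^\chi_\tau}_2^2=\int_{\R^2}\Big\lvert\sum_j\beta_je^{i\prsc{\cdot}{y_j}}\Big\rvert^2\,\mathrm{d}\nu_\tau\longrightarrow\sum_{j,j'}\beta_j\beta_{j'}J_0(\Norm{y_j-y_{j'}}).
\end{equation*}
By Prop.~\ref{prop moments}, the moments of $F^\chi_\tau(x)$ converge to those of a centered Gaussian with this variance. The convergence of the joint moments follows by polarization. The convergence in distribution follows from the method of moments and the Cramér--Wold Theorem.\qed

\begin{rem}
\label{rem sharp}
As $\tau$ tends to $\lambda_k$ in $\I_k$, the function $F_\tau$ converges in every $L^p$ with $p<+\infty$ toward $r_k^{-1/2}\sum_{\xi\in\Lambda_k}e_\xi$. By Lem.~\ref{lem expansion}, the fourth moment of this limit is $3-3/r_k$. In view of Lem.~\ref{lem multiplicity}, the exponent $\gamma$ in Thm.~\ref{thm rational}.\ref{rat 1} is optimal on every rational torus. If $\alpha^4=3$ and $4\mid n_k$, which happens for a positive proportion of indices, then $\Lambda_k$ is invariant under the rotation of angle $\frac{2\pi}{3}$. The third moment of the limit is then $2r_k^{-1/2}$, so the exponent $\frac\gamma2$ is attained as well.
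\end{rem}


\section{Moments on irrational tori}
\label{sec irrational}

This section contains the proofs of Thm.~\ref{thm irrational} and Thm.~\ref{thm main}. Until the last proof, we assume that $\theta=\alpha^4$ is irrational. Each eigenvalue then equals $\lambda_\circ(a^2+\theta b^2)$ for a unique $(a,b)\in\N^2$, where $\lambda_\circ=4\pi^2/\alpha^2$. In particular $r_k\leq 4$, and $N(X)$ is of order $X$.

\subsection{Scales with few small gaps}

\begin{prop}
\label{prop gaps}
There exist $C>0$ and a sequence $X_n\to+\infty$ such that, for all $\eta>0$ small enough, $\card\{k\geq 1\mid\lambda_k\leq X_n,\ g_k<\eta\}\leq(C\eta+o(1))X_n$ as $n\to+\infty$.
\end{prop}

\begin{proof}
Let $\mathcal{D}(R,\eta)$ be the number of positive integers $x_1,x_2,y_1,y_2\leq R$ with $\norm{x_1x_2-\theta y_1y_2}<\eta$. Let $\eta<\min(\frac12,\theta)$. Assume that $\lambda_k\leq X$ and $g_k<\lambda_\circ\eta$, and let $(a,b)$ and $(a',b')$ correspond to the ends of $\I_k$. Then $a-a'$ and $b-b'$ are non-zero and of opposite signs. The quadruple $(\norm{a-a'},a+a',\norm{b-b'},b+b')$ determines $k$, and it is counted by $\mathcal{D}(C_0\sqrt X,\eta)$ for some constant $C_0$. So it is enough to find a sequence of values $R\to+\infty$, independent of $\eta$, along which $\mathcal{D}(R,\eta)\leq(C\eta+o(1))R^2$.

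If $\norm{\theta-v/u}<u^{-49}$ has finitely many solutions in coprime positive integers, then $\theta$ is Diophantine, and any sequence works by Thm.~\ref{thm EMM}.

Otherwise, let $(u,v)$ run through infinitely many solutions, let $Z=\max(u,v)$ and let $R=Z^{24}$. Then $R^2\norm{\theta-v/u}\to 0$. For $u$ large, the quadruples counted by $\mathcal{D}(R,\eta)$ thus satisfy:
\begin{equation*}
\norm{ux_1x_2-vy_1y_2}\leq 2\eta u.
\end{equation*}
By Lem.~\ref{lem determinant}, the number of those for which the left-hand side is not zero is $O(\eta R^2+R^2/Z)$, with a constant independent of $\eta$. For the others, $x_1x_2=ve$ and $y_1y_2=ue$ for some integer $e\leq R^2/Z$. By the divisor bound, there are $O(R^2/\sqrt Z)$ of them.
\end{proof}

\subsection{Relations of length four}

The following lemma is a variant of a result of~\cite{KU19}.

\begin{lem}
\label{lem quadruples}
Fix $H>0$. There are $O(\sqrt X)$ vectors $\xi_1\in\L^*$ with $E(\xi_1)\leq 2X$ that belong to a minimal relation $(\xi_1,\dots,\xi_4)$ in $\L^*$ such that $\norm{E(\xi_i)-E(\xi_j)}\leq H$ for all $i$ and $j$.
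\end{lem}

\begin{proof}
For $i\in\{2,3,4\}$, the lattice vector $v_i=\xi_1+\xi_i$ is non-zero, by minimality. Expanding $\Norm{\xi_4}^2=\Norm{\xi_1+\xi_2+\xi_3}^2$, we find:
\begin{equation*}
2\prsc{v_2}{v_3}=\Norm{\xi_1}^2+\Norm{\xi_4}^2-\Norm{\xi_2}^2-\Norm{\xi_3}^2=O(1),
\end{equation*}
and similarly for the other two scalar products. Among three lines in the plane, two make an angle of at most $\frac\pi3$. Hence $\Norm{v_i}\Norm{v_j}=O(1)$ for some $i\neq j$, and $v_i$ belongs to a fixed finite set. Since $2\prsc{v_i}{\xi_1}=\Norm{v_i}^2+\Norm{\xi_1}^2-\Norm{\xi_i}^2=O(1)$, the vector $\xi_1$ lies in one of finitely many fixed strips. Each of them contains $O(\sqrt X)$ lattice points with $E(\xi_1)\leq 2X$.
\end{proof}

\subsection{Proofs of Thm.~\ref{thm irrational} and Thm.~\ref{thm main}}

\begin{proof}[Proof of Thm.~\ref{thm irrational}]
Let $X=X_n$ be as in Prop.~\ref{prop gaps}, let $\eta>0$ be small and let $B=\eta^{-3}$. Among the indices $k\geq 2$ with $\lambda_k\leq X$, we discard those such that $g_k<\eta$, those such that $g_k>\eta^{-1}$, and then those that are not $(r,B)$-regular. By Prop.~\ref{prop gaps} and Lem.~\ref{lem maximal}, this removes $(O(\eta)+o(1))X$ indices. We fix $\eta$ so that this is at most $\frac\epsilon2N(X)$ for large $n$.

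Let $k$ be a remaining index and let $\tau\in\I_k$. By Lem.~\ref{lem truncation}.\ref{trunc 2}, we have $\Norm{F_\tau}_p\leq C_p$ and $\kappa_\tau^4\geq c_0$, for some constants $C_p$ and $c_0\in(0,1)$ that do not depend on $n$, $k$ or $\tau$. By the same lemma, we can fix $L$, again independently of $n$, $k$ and $\tau$, so that $f=F^1_{\tau,L}$ satisfies:
\begin{equation*}
\Norm{F_\tau-f}_4\leq(3-c_0)^{\frac14}-(3-3c_0)^{\frac14}.
\end{equation*}

We also discard $k$ if $\A_\tau(L)$ contains a minimal relation $(\xi_1,\dots,\xi_4)$ for some $\tau\in\I_k$. By Lem.~\ref{lem quadruples} with $H=L/\eta$, there are $O(\sqrt X)$ possibilities for $\xi_1$. Each of them accounts for $O(1)$ indices, because $\norm{\lambda_k-E(\xi_1)}\leq(L+1)/\eta$ and $g_k\geq\eta$. So at least $(1-\epsilon)N(X)$ indices are left, for large $n$. For these we have $Z_4=0$, and Lem.~\ref{lem expansion} gives $\Norm{f}_4^4\leq 3-3\kappa_\tau^4\leq 3-3c_0$. Thus $M_4(\tau)\leq 3-c_0$. We take for $\mathcal{B}$ the union over large $n$ of the sets of indices that are left.
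\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm main}]
Point~\ref{main 1} implies Point~\ref{main 2} by Thm.~\ref{thm rational}. Point~\ref{main 2} implies Point~\ref{main 3}, and also Point~\ref{main 4} by the method of moments. Assume now that $\alpha^4\notin\Q$, and let $\mathcal{S}\subset\N^*$ have lower density larger than some $\epsilon>0$. If $\mathcal{B}$ is given by Thm.~\ref{thm irrational} for this $\epsilon$, then $\mathcal{S}\cap\mathcal{B}$ is infinite. On this set $M_4(\tau_k)\leq 3-c_0$, which rules out Point~\ref{main 3}. On the same set $\Norm{F_{\tau_k}}_6$ is bounded, so the variables $F_{\tau_k}(x)^4$ are uniformly integrable. A standard Gaussian limit in distribution would then force $M_4(\tau_k)\to 3$. This rules out Point~\ref{main 4}.
\end{proof}


\appendix

\section{Reminder on number theory}
\label{sec reminder}

We list here the results that we use without proof, in the form in which we need them.

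\begin{thm}[Bernays~\cite{Bern}]
\label{thm Bernays}
The number of integers up to $X$ represented by a given primitive, positive-definite, integral binary quadratic form is asymptotic to $CX/\sqrt{\ln X}$, for some $C>0$.
\end{thm}

\begin{thm}[{Shiu~\cite[Thm.~1]{Shi}}]
\label{thm Shiu}
Let $D\geq 1$ and let $\phi$ be a multiplicative function such that $0\leq\phi\leq d^D$. Then $\sum_{n\leq X}\phi(n)\ll\frac{X}{\ln X}\exp\big(\sum_{\ell\leq X}\phi(\ell)/\ell\big)$, with a constant depending only on $D$.
\end{thm}

\begin{thm}[{Hecke, see~\cite[Chap.~10 and Thm.~5.1]{Iwa}}]
\label{thm theta}
Let $\Gamma\subset\C$ be a lattice on which $\norm{z}^2$ takes integer values, and let $m\geq 1$. The numbers $a(n)=\sum_{z\in\Gamma,\,\norm{z}^2=n}z^m$ are the Fourier coefficients of a holomorphic cusp form of weight $m+1$. In particular, $\sum_{n\leq X}\norm{a(n)}^2\ll X^{m+1}$.
\end{thm}

\begin{thm}[{Weil, see~\cite[Cor.~11.12]{IK}}]
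\label{thm Weil}
Let $\Kl(a,b;q)$ be the sum of $e^{2i\pi(ay+by')/q}$ over the $y,y'\in\Z/q\Z$ such that $yy'=1$. Then $\norm{\Kl(a,b;q)}\leq d(q)\gcd(a,b,q)^{\frac12}q^{\frac12}$.
\end{thm}

\begin{thm}[{Eskin--Margulis--Mozes, special case of~\cite[Thm.~1.3]{EMM}}]
\label{thm EMM}
Let $\theta>0$ be an irrational number which is Diophantine, that is not a Liouville number. There exists $C>0$ such that, for each $\eta>0$, the number of $(x_1,x_2,y_1,y_2)\in\Z^4\cap[-R,R]^4$ with $0<\norm{x_1x_2-\theta y_1y_2}<\eta$ is at most $(C\eta+o(1))R^2$ as $R\to+\infty$.
\end{thm}


\section{Technical lemma}
\label{sec technical}

The following estimate was used in the proof of Prop.~\ref{prop gaps}. We obtain it by the classical method of completion. The dependence on $Z$ is crude, but the first term contains no logarithm.

\begin{lem}
\label{lem determinant}
Let $u,v\in\N^*$, let $Z=\max(u,v)$ and let $0<H\leq Z$. The number of positive integers $x_1,x_2,y_1,y_2\leq R$ such that $0<\norm{ux_1x_2-vy_1y_2}\leq H$ is
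\begin{equation*}
O\Big(\frac{HR^2}{\min(u,v)}+Z^7R^{\frac53}\Big),
\end{equation*}
with an absolute constant.
\end{lem}

\begin{proof}
By symmetry, we may assume that $m=x_1$ is the largest of the four variables. Let $q=um$ and $h=vy_1y_2-ux_1x_2$. As $x_2$ is determined by $m$, $h$, $y_1$ and $y_2$, it is enough to bound the sum, over $m\leq R$ and $0<\norm{h}\leq H$, of
\begin{equation*}
\mathcal{T}(m,h)=\card\big\{(y_1,y_2)\in\{1,\dots,m\}^2\mid vy_1y_2\equiv h\bmod q\big\}.
\end{equation*}
The indicator function of $\{1,\dots,m\}$ in $\Z/q\Z$ has Fourier coefficients $\phi(k)$, for $-\frac q2<k\leq\frac q2$, with $\phi(0)=\frac1u$ and $\norm{\phi(k)}\leq\frac{1}{2\norm{k}}$ otherwise. We have:
\begin{equation*}
\mathcal{T}(m,h)=\sum_{k_1,k_2}\phi(k_1)\phi(k_2)S_h(k_1,k_2),\qquad\text{where}\quad S_h(k_1,k_2)=\sum_{\substack{y_1,y_2\in\Z/q\Z\\ vy_1y_2=h}}e^{2i\pi\frac{k_1y_1+k_2y_2}{q}}.
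\end{equation*}

We begin with the term $k_1=k_2=0$. Fix $y_1$ and let $e=\gcd(vy_1,q)$. The congruence $vy_1y_2\equiv h$ has $e$ solutions $y_2$ if $e\mid h$, and none otherwise. At most $2H/e$ multiples of $e$ satisfy $0<\norm{h}\leq H$. Hence $\sum_hS_h(0,0)\leq 2Hq$, and these terms contribute at most $\sum_{m\leq R}2Hm/u\leq 2HR^2/u$.

For the other terms, let $g=\gcd(v,q)$ and $q'=q/g$. The sum $S_h(k_1,k_2)$ vanishes unless $g$ divides $h$, $k_1$ and $k_2$. In this case, the congruence reads $y_1y_2\equiv c\bmod q'$, for some integer $c$ such that $\gcd(c,q')\leq\norm{h}\leq Z$. Writing $k_i'=k_i/g$ and sorting the terms according to $e=\gcd(y_1,q')$, we get:
\begin{equation*}
S_h(k_1,k_2)=g^2\sum_{e\mid\gcd(c,k_2',q')}e\,\Kl\Big(k_1',\frac{k_2'c}{e^2};\frac{q'}{e}\Big).
\end{equation*}
We have $g\leq Z$ and $\gcd(k_1',k_2'c,q')\leq Z\gcd(k_1,k_2,q)$. So Thm.~\ref{thm Weil} yields:
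\begin{equation*}
\norm{S_h(k_1,k_2)}\leq Z^5d(q)\gcd(k_1,k_2,q)^{\frac12}q^{\frac12}.
\end{equation*}
Since $\sum_{1\leq k\leq q}\gcd(k,q)/k\ll d(q)\ln(2q)$, the terms with $(k_1,k_2)\neq(0,0)$ contribute to $\mathcal{T}(m,h)$ at most $O(Z^5d(q)^2\ln(2q)^2q^{\frac12})=O(Z^5q^{\frac23})$. Recalling that $q\leq ZR$, the sum over $h$ and $m$ is $O(Z^7R^{\frac53})$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{ABL} M.~Abért, N.~Bergeron and E.~Le~Masson, \emph{Eigenfunctions and random waves in the Benjamini--Schramm limit}, arXiv:1810.05601.

\bibitem{Bern} P.~Bernays, \emph{Über die Darstellung von positiven, ganzen Zahlen durch die primitiven, binären quadratischen Formen einer nicht-quadratischen Diskriminante}, Dissertation, Göttingen, 1912.

\bibitem{Ber} M.~V.~Berry, \emph{Regular and irregular semiclassical wavefunctions}, J. Phys. A \textbf{10} (1977), 2083--2091.

\bibitem{BB} E.~Bombieri and J.~Bourgain, \emph{A problem on sums of two squares}, Int. Math. Res. Not. (2015), no.~11, 3343--3407.

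\bibitem{Bou} J.~Bourgain, \emph{On toral eigenfunctions and the random wave model}, Israel J. Math. \textbf{201} (2014), 611--630.

\bibitem{EMM} A.~Eskin, G.~Margulis and S.~Mozes, \emph{Quadratic forms of signature $(2,2)$ and eigenvalue spacings on rectangular $2$-tori}, Ann. of Math. \textbf{161} (2005), 679--725.

\bibitem{Eve} J.-H.~Evertse, \emph{Linear equations with unknowns from a multiplicative group whose solutions lie in a small number of subspaces}, Indag. Math. \textbf{15} (2004), 347--355.

\bibitem{EGST} J.-H.~Evertse, K.~Győry, C.~L.~Stewart and R.~Tijdeman, \emph{On $S$-unit equations in two unknowns}, Invent. Math. \textbf{92} (1988), 461--477.

\bibitem{Ing} M.~Ingremeau, \emph{Local weak limits of Laplace eigenfunctions}, arXiv:1712.03431.

\bibitem{Iwa} H.~Iwaniec, \emph{Topics in classical automorphic forms}, Grad. Stud. Math. 17, Amer. Math. Soc., 1997.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Colloq. Publ. 53, Amer. Math. Soc., 2004.

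\bibitem{KMW} J.~P.~Keating, J.~Marklof and B.~Winn, \emph{Value distribution of the eigenfunctions and spectral determinants of quantum star graphs}, Comm. Math. Phys. \textbf{241} (2003), 421--452.

\bibitem{KU14} P.~Kurlberg and H.~Ueberschär, \emph{Quantum ergodicity for point scatterers on arithmetic tori}, Geom. Funct. Anal. \textbf{24} (2014), 1565--1590.

\bibitem{KU19} P.~Kurlberg and H.~Ueberschär, \emph{Non-Gaussian waves in \v{S}eba's billiard}, arXiv:1909.03536.

\bibitem{LU} T.~Letendre and H.~Ueberschär, \emph{Random moments for the new eigenfunctions of point scatterers on rectangular flat tori}, arXiv:1910.04001.

\bibitem{RU} Z.~Rudnick and H.~Ueberschär, \emph{Statistics of wave functions for a point scatterer on the torus}, Comm. Math. Phys. \textbf{316} (2012), 763--782.

\bibitem{Seb} P.~\v{S}eba, \emph{Wave chaos in singular quantum billiard}, Phys. Rev. Lett. \textbf{64} (1990), 1855--1858.

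\bibitem{Shi} P.~Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{XZ} G.~Xie and C.~Zhang, \emph{Sharp bounds for toral eigenfunctions and threefold additive energy on circles}, arXiv:2610.37423.

\end{thebibliography}

\end{document}
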